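# The Qₙ scale and autocovariance estimators under general dependence: concentration, efficiency, and a second phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Rousseeuw–Croux estimator satisfies a Hanson–Wright inequality, a Bahadur representation and a second-order expansion for every Gaussian vector with identical marginals, with absolute constants. For the Ma–Genton autocovariance estimator this gives bounds uniform over all lags up to $n/2$, and limit laws for every memory exponent $D\in(0,1)$. It also reveals a second phase transition at $D=1/4$, below which the robust estimator of $\gamma(0)-\gamma(h)$ can have a slower rate than the classical one. Finally, we extend the central and non-central limit theorems to non-Gaussian linear processes.

## 1. Introduction

Let $c_0=1/(\sqrt2\,\Phi^{-1}(5/8))$. For $y\in\mathbb R^n$, $n\ge2$, the estimator $Q(y)$ of [3] is $c_0$ times the $\lfloor n^2/4\rfloor$-th smallest of the $n^2$ numbers $|y_i-y_j|$. Put $S^2(y)=n^{-1}\sum(y_i-\bar y)^2$.

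For a centred stationary sequence $(X_i)$ with autocovariance $\gamma$ and autocorrelation $\rho$, the estimator of [4] is
$$\hat\gamma_Q(h)=\tfrac14\{Q^2(Y^+)-Q^2(Y^-)\},\qquad Y^\pm=(X_i\pm X_{i+h})_{1\le i\le n-h}.$$
We write $\hat\gamma(h)$ for the usual mean-corrected sample autocovariance.

### Previous results

The best results I know for these estimators under long memory are due to Lévy-Leduc, Boistard, Moulines, Taqqu and Reisen [1, 2]. They concern a stationary Gaussian sequence and a fixed lag.

- If $\sum|\rho(k)|<\infty$, or if $\rho(k)=k^{-D}L(k)$ with $L$ slowly varying and $1/2<D<1$, both estimators are asymptotically normal at rate $\sqrt n$.
- If $D<1/2$, they have the same non-Gaussian limit as the classical estimators.

For $\hat\gamma_Q$, the function $L$ must also have three derivatives satisfying growth conditions.

Wendler [5] treats U-quantiles under weak dependence, and [6] treats $Q$ for arrays of Gaussian wavelet coefficients. Hsing and Wu [7] and Beutner and Zähle [8] treat U- and V-statistics of long-memory linear processes, including boundary cases in [7]. Their kernel is fixed, which does not cover the quantile $Q$.

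### What is new

- Finite-sample inequalities with no assumption on the correlations (Theorems 1 and 3).
- A necessary and sufficient condition for full efficiency (Corollary 2).
- Limit laws that need no smoothness of $L$ and include $D=1/2$, together with the limit law of $\hat\gamma_Q-\hat\gamma$ for every $D$ (Theorem 4).
- Limit laws without Gaussianity (Theorem 5).

## 2. Results

Given a reference law, let $\xi,\xi'$ be independent with that law. Let $U(r)=P(|\xi-\xi'|\le r)$, let $r_0$ satisfy $U(r_0)=1/4$, and put
$$\psi(z)=\frac{2\{1/4-P(|z-\xi|\le r_0)\}}{r_0U'(r_0)}.\tag{1}$$
In Theorem 1 through Theorem 4 the reference law is $N(0,1)$. Then $r_0=1/c_0$, and $\psi$ is the influence function of $Q$. Section 5 shows that its Hermite expansion has the form
$$\psi=\tfrac12H_2+\psi_4,\qquad \psi_4=\alpha H_4+\psi_6,\qquad \alpha=-\frac{6-r_0^2}{96}\approx-0.0604,\tag{2}$$
where $\psi_6$ has Hermite rank at least 6.

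### Arbitrary Gaussian vectors

Let $Z\in\mathbb R^n$ be centred Gaussian with unit variances and any correlation matrix $R=(\rho_{ij})$. By affine equivariance, this covers every Gaussian vector with identical marginals. Put
$$\lambda=\frac{\|R\|_{\rm op}}n,\qquad b_q=\frac1{n^2}\sum_{i,j}|\rho_{ij}|^q,\qquad v=\sqrt{b_2},\qquad w=\sqrt{b_4}.$$
Then $1/n\le w^2\le v^2\le\lambda\le v\le1$. Bars denote sample means, so $\bar\psi=n^{-1}\sum\psi(Z_i)$. Let $K=n^{-1}\sum(Z_i-\bar Z)^4-3S^4$ be the fourth sample cumulant.

**Theorem 1.** *There is an absolute constant $C$ such that $Q=Q(Z)$ and $S=S(Z)$ satisfy the following. For $x\ge1$, with probability at least $1-Ce^{-x}$,*
$$|Q^2-1|\le C(v\sqrt x+\lambda x),\tag{a}$$
$$|Q^2-1-2\bar\psi|\le C\lambda\{x+\log(1/\lambda)\}.\tag{b}$$
*Moreover,*
$$E\,|Q^2-S^2-2\alpha K-2\bar\psi_6|\le Cw^{5/4}.\tag{c}$$

Bound (a) is the one that the Hanson–Wright inequality gives for the sample variance.

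**Corollary 2.** *Along any sequence of such vectors with $v\to0$, we have $E(Q^2-1)^2\asymp v^2$, and*
$$\frac{E(Q^2-1)^2}{E(S^2-1)^2}\to1\quad\Longleftrightarrow\quad\frac{\sum\rho_{ij}^4}{\sum\rho_{ij}^2}\to0 .$$
*For a stationary sequence with $\rho(k)\to0$, this holds if and only if $\sum\rho(k)^2=\infty$.*

### Stationary Gaussian sequences

Now $\lambda,b_q,v,w$ refer to $(X_1,\dots,X_n)$. Put $\sigma_\pm^2=2(\gamma(0)\pm\gamma(h))$ and
$$\Psi_{h,i}=\tfrac12\{\sigma_+^2\psi(Y_i^+/\sigma_+)-\sigma_-^2\psi(Y_i^-/\sigma_-)\}.$$
Terms with $\sigma_\pm=0$ are omitted throughout.

**Theorem 3.** *There is an absolute constant $C$ with the following property. For every centred stationary Gaussian sequence, $n\ge4$ and $x\ge\log n$, with probability at least $1-Cne^{-x}$, simultaneously for all $0\le h\le n/2$,*
$$|\hat\gamma_Q(h)-\gamma(h)|\le C\gamma(0)(v\sqrt x+\lambda x),$$
$$\Big|\hat\gamma_Q(h)-\gamma(h)-\frac1{n-h}\sum_{i=1}^{n-h}\Psi_{h,i}\Big|\le C\gamma(0)\lambda x .$$

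If the spectral density is bounded, then $\lambda=O(1/n)$. The remainder is then $O_P(\log n/n)$ uniformly over these lags.

For $qD<1$, define the Hermite variables
$$\zeta_q=\mathrm B\big(\tfrac{1-D}2,D\big)^{-q/2}\,I_q\Big(\int_0^1\prod_{j=1}^q(u-x_j)_+^{-(1+D)/2}du\Big),$$
where the $I_q$ are multiple Wiener–Itô integrals with respect to one Brownian motion. Set
$$\mathcal K=\zeta_4-4\zeta_1\zeta_3-3\zeta_2^2+12\zeta_1^2\zeta_2-6\zeta_1^4,\qquad \tau_h=\frac{4\alpha\gamma(0)}{1+\rho(h)},\qquad \ell_q(n)=\sum_{k=0}^n\rho(k)^q .$$
Write $\mathcal E_n(h)=\hat\gamma_Q(h)-\gamma(h)$ and $\mathcal D_n(h)=\hat\gamma_Q(h)-\hat\gamma(h)$, and let $\mathcal N\sim N(0,1)$.

**Theorem 4.** *Let $(X_i)$ be stationary Gaussian with $\rho(k)\to0$. Each limit below holds jointly over finitely many lags.*

*(i) If $\sum\rho^2<\infty$, then $\sqrt n\,\mathcal E_n(h)$ has a centred Gaussian limit with covariances $\sum_{k\in\mathbb Z}E\Psi_{h,0}\Psi_{h',k}$. If $\sum\rho^2=\infty$, then $\mathcal D_n(h)=o_P(v)$.*

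*(ii) If $\sum\rho^4<\infty$, then $\sqrt n\,\mathcal D_n(h)$ has a centred Gaussian limit. Its covariances are those of (i) with $\psi_4$ in place of $\psi$.*

*Suppose further that $\rho(k)=k^{-D}L(k)$, with $L$ slowly varying and eventually positive.*

*(iii) If $D=1/2$ and $\ell_2(n)\to\infty$, then $\sqrt{n/\ell_2(n)}\;\mathcal E_n(h)\Rightarrow2\gamma(0)\mathcal N$. If $0<D<1/2$, then $\mathcal E_n(h)/\gamma(n)\Rightarrow\zeta_2-\zeta_1^2$.*

*(iv) If $D=1/4$ and $\ell_4(n)\to\infty$, then $\sqrt{n/\ell_4(n)}\;\mathcal D_n(h)\Rightarrow\sqrt{48}\,\tau_h\mathcal N$. If $0<D<1/4$, then $\mathcal D_n(h)/\rho(n)^2\Rightarrow\tau_h\mathcal K$, and $\mathcal K$ is not constant.*

**A corrected constant.** In this normalisation, Theorem 8(ii) of the 2009 arXiv version of [1] has an extra factor $2(\gamma(0)+\gamma(h))$ in the second limit of (iii). That factor cannot be present, because $\mathcal E_n(h)/\gamma(n)$ is invariant under rescaling of $X$.

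**Loss of rate for contrasts.** It is concluded in [1] that $\hat\gamma_Q(h)$ loses no efficiency when $D<1/2$. This is true lag by lag, but it fails for contrasts.

Take a fractional ARIMA$(0,\frac{1-D}2,0)$ process with $D<1/4$, and let $h\ge1$. The sequence $Y^-$ has a bounded spectral density. Hence $\hat\gamma(0)-\hat\gamma(h)=\frac12S^2(Y^-)+O_P(1/n)$ is $\sqrt n$-consistent, as in Hosking [14]. Since $\tau_0\neq\tau_h$, part (iv) shows that the error of $\hat\gamma_Q(0)-\hat\gamma_Q(h)$ has exact order $n^{-2D}\gg n^{-1/2}$. By Theorem 1(a), using $\frac12Q^2(Y^-)$ instead restores the rate $\sqrt n$.

### Non-Gaussian linear processes

Let $X_i=\sum_{k\ge0}a_k\varepsilon_{i-k}$, where $\sum a_k^2<\infty$ and infinitely many $a_k$ are nonzero. The $\varepsilon_i$ are i.i.d. with mean 0, variance 1 and finite fourth moment. Assume $|Ee^{it\varepsilon_0}|=O(|t|^{-\delta})$ for some $\delta>0$.

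Take the law of $X_0$ as the reference law in (1). The function $U$ is then smooth (Section 7). Call $X$ *regular* if $U'(r_0)>0$. Put
$$Q_*=c_0r_0,\qquad \eta=-2c_0^2r_0\frac{U''(r_0)}{U'(r_0)},\qquad \varrho(j)=\sum_k|a_ka_{k+j}|,\qquad \tilde v^2=\frac1n\sum_{j=0}^{n-1}\varrho(j)^2.$$

**Theorem 5.** *In (i) and (ii), let $X$ be regular and compute $Q,S$ from $X_1,\dots,X_n$.*

*(i) If $\sum\varrho^2<\infty$, then $\sqrt n(Q^2-Q_*^2)\Rightarrow N\big(0,\,4Q_*^4\sum_{k\in\mathbb Z}E\psi(X_0)\psi(X_k)\big)$.*

*(ii) If $\sum\varrho^2=\infty$, then $Q^2-Q_*^2=\eta\,(S^2-\gamma(0))+o_P(\tilde v)$.*

*(iii) Let $Y^\pm$ be regular, with constants $Q_{*\pm},\eta_\pm$, and put $\gamma_Q(h)=(Q_{*+}^2-Q_{*-}^2)/4$. If $\sum\varrho^2<\infty$, then $\sqrt n(\hat\gamma_Q(h)-\gamma_Q(h))$ has a centred Gaussian limit. If $a_k=k^{-(1+D)/2}L(k)$ for $k\ge1$, with $0<D<1/2$, then*
$$\{\hat\gamma_Q(h)-\gamma_Q(h)\}/\gamma(n)\Rightarrow\eta_+(\zeta_2-\zeta_1^2).$$

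### Results used in the proofs

Write $m_q=n^{-1}\sum H_q(Z_i)$. Besides Gaussian concentration, hypercontractivity and McDiarmid's inequality, we use the following.

**(T1)** [9, Theorem 1]. If $p\ge\|R\|_{\rm op}$ and $f_i\ge0$, then $E\prod f_i(Z_i)\le\prod\|f_i(Z_i)\|_p$.

**(T2)** (Maurey–Pisier). A Lipschitz function $F$ of a standard Gaussian vector satisfies $\|F-EF\|_p\le C\sqrt p\,\|\,|\nabla F|\,\|_p$ for $p\ge2$.

**(T3)** [10, Theorem 4]. Suppose a stationary Gaussian vector sequence has all cross-covariances in $\ell^q$. Then centred $L^2$ functions of Hermite rank at least $q$ satisfy the $\sqrt n$ central limit theorem, with variance the sum of the autocovariances.

**(T4)** Let $Z$ be stationary Gaussian with $\rho(k)=k^{-D}L(k)$. If $qD=1$ and $\ell_q(n)\to\infty$, then $m_q/\|m_q\|_2\Rightarrow\mathcal N$ [11, Theorem 1′]. If $qD<1$, then $(m_j/\rho(n)^{j/2})_{j\le q}\Rightarrow(\zeta_j)_{j\le q}$. The latter is the joint form [12] of the theorem of Dobrushin, Major and Taqqu.

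**(T5)** [13]. Consider a unit-variance linear process with $a_k=k^{-(1+D)/2}L(k)$ and $D<1/2$. Let $W_i=\sum_{k<l}a_ka_l\varepsilon_{i-k}\varepsilon_{i-l}$. Then $(\bar X/\rho(n)^{1/2},\,2\bar W/\rho(n))\Rightarrow(\zeta_1,\zeta_2)$.

Several ideas have precedents. Lemma 6 is a smoothing argument in the manner of Esseen. Fourier methods are used for dependent V-statistics in [19] and for linear processes in [18]. Inequality (T1) is applied to long-memory Gaussian samples in [17]. The second-order use of (T2) follows [16]. That studentising raises the Hermite rank goes back to [15].

## 3. A deterministic lemma

Fix a reference law with $U'(r_0)>0$ whose characteristic function $\varphi$ satisfies $\int(1+t^2)|\varphi|<\infty$. All integrals in $t$ are over $(0,\infty)$, and $^*$ denotes complex conjugation. For real $f\in L^1$ and $T\ge1$, set
$$\mathcal If(r)=\frac2\pi\int\frac{\sin rt}tf(t)\,dt,\qquad J(f)=-\frac{\mathcal If(r_0)}{r_0U'(r_0)},\qquad \omega_T(t)=\frac1{(1+t)(1+t/T)}.$$
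The function $\mathcal If$ is $\|f\|_1$-Lipschitz and vanishes at 0. Also $\int\omega_T\le C\log(eT)$. By Fourier inversion,
$$U=\mathcal I(|\varphi|^2),\qquad \psi(z)=J\big(2\operatorname{Re}[\varphi^*(e^{itz}-\varphi)]\big).\tag{3}$$

For $z\in\mathbb R^n$, let $\varphi_n(t)=n^{-1}\sum e^{itz_j}$, $\Delta=\varphi_n-\varphi$ and $\hat r=Q(z)/c_0$. At least three quarters of the distances $|z_i-z_j|$ are at least $\hat r$, and the mean squared distance is $2S^2$. Therefore
$$\hat r\le2S.\tag{4}$$

**Lemma 6.** *Let $S(z)\le2$, $\sigma\in[1/2,2]$ and $T\ge1$, and let $f\in L^1$ be real. Put $\Xi(t)=|\varphi_n(t)|^2-|\varphi(\sigma t)|^2-f(t)$. Then, with $C$ depending only on $\varphi$,*
$$\Big|\frac{\hat r^2}{\sigma^2r_0^2}-1-2J(f)\Big|\le C\Big(\int|\Xi|\,\omega_T+\frac1T+\frac1n+\|f\|_1^2+|\sigma-1|\,\|f\|_1\Big).$$

*Proof.* Write $\Lambda=\|f\|_1$ and $p(y)=\pi^{-1}\int\cos(ty)\{|\varphi(\sigma t)|^2+f(t)\}\,dt$. Then
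$$\|p\|_\infty\le C(1+\Lambda),\qquad \int_{-r}^rp=U(r/\sigma)+\mathcal If(r).$$

Let $u_\pm$ be the convolution of the indicator of $\{|y|\le\hat r\pm1/T\}$ with the uniform density on $[-1/T,1/T]$. Then
$$u_-\le1_{(-\hat r,\hat r)}\le1_{[-\hat r,\hat r]}\le u_+,\qquad \int_{\mathbb R}(u_+-u_-)\le4/T.$$
Since $\hat r\le4$, the Fourier transforms satisfy $|\hat u_\pm|\le C\omega_T$. Fourier inversion gives
$$\frac1{n^2}\sum_{i,j}u_\pm(z_i-z_j)-\int_{\mathbb R}u_\pm p=\frac1\pi\int\hat u_\pm\,\Xi .$$
By the definition of $\hat r$, the number $\lfloor n^2/4\rfloor/n^2$ lies between the two normalised double sums. Hence
$$|U(\hat r/\sigma)+\mathcal If(\hat r)-\tfrac14|\le\delta:=C\Big(\int|\Xi|\,\omega_T+\frac{1+\Lambda}T+\frac1n\Big).\tag{5}$$

Put $y=\hat r/\sigma-r_0$, which is bounded. As $U$ is monotone and $U'(r_0)>0$, we have $|U(r_0+y)-\frac14|\ge|y|/C$. So (5) gives $|y|\le C(\delta+\Lambda)$. Since $y$ is bounded, it follows that $y^2\le C(\delta+\Lambda^2)$.

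Taylor's formula in (5) now gives
$$|U'(r_0)y+\mathcal If(r_0)|\le\delta+Cy^2+C\Lambda(|y|+|\sigma-1|).$$
To finish, use $\hat r^2/(\sigma r_0)^2-1=2y/r_0+y^2/r_0^2$ and $\Lambda/T\le\Lambda^2+1/T$. ∎

The lemma is deterministic, so $f$ and $\sigma$ may depend on the data.

## 4. Proof of Theorem 1(a) and (b)

In this section and the next, $\varphi(t)=e^{-t^2/2}$ and all constants are absolute. The Hermite expansion of $e^{itz}$ gives $\varphi_n=\varphi\sum_{j\ge0}(it)^jm_j/j!$. Let $\Delta_q$ be the part of this sum with $j\ge q$. The $m_j$ are orthogonal and $Em_j^2\le j!\,b_j$, so
$$E|\Delta_q(t)|^2\le e^{-t^2}\sum_{j\ge q}\frac{t^{2j}}{j!}b_j\le b_q\qquad\text{for all }t.\tag{6}$$

Put $N_T=\int|\Delta|^2\omega_T$. Apply Lemma 6 with $\sigma=1$ and $f=2\varphi\operatorname{Re}\Delta$. Then $\Xi=|\Delta|^2$, and $J(f)=\bar\psi$ by (3). Cauchy–Schwarz gives $\|f\|_1^2\le CN_T$. Hence
$$|Q^2-1-2\bar\psi|\le C(N_T+1/T+1/n)\qquad\text{on }\{S\le2\}.\tag{7}$$

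**Lemma 7.** *For $T\ge1$ and $x\ge1$, we have $P\{N_T>C\lambda(x+\log T)\}\le Ce^{-x}$.*

*Proof.* Regard $\phi_z(t)=e^{itz}-\varphi(t)$ as an element of the real Hilbert space $L^2(\omega_T\,dt;\mathbb C)$. Then $N_T=\|n^{-1}\sum\phi_{Z_i}\|^2$. Let $\Gamma(y,z)=\langle\phi_y,\phi_z\rangle$. It satisfies $E\Gamma(y,\xi)=0$ and $\Gamma(z,z)\le C\log(eT)$.

We have $\Gamma(y,z)=\int\cos(t(y-z))\,\omega_T(t)\,dt+O(1)$. Split this integral at $t=1/|y-z|$. The tail is at most 2 in absolute value, because $\omega_T$ decreases. Thus $|\Gamma(y,z)|\le C+\log(1+1/|y-z|)$, and
$$\sup_zE\,e^{|\Gamma(\xi,z)|/2}\le C.\tag{8}$$

*Reduction to independent variables.* Let $M=\lfloor1/\lambda\rfloor\ge1/(2\lambda)$, and let $\xi_1,\dots,\xi_M$ be i.i.d. $N(0,1)$. By (T1) with $p=n/M$, every bounded $F$ satisfies
$$E\exp\Big(\frac1n\sum_{i\le n}F(Z_i)\Big)\le E\exp\Big(\frac1M\sum_{i\le M}F(\xi_i)\Big).$$
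Take $F(z)=\sqrt{2cM}\sum_{j\le l}g_j\langle\phi_z,e_j\rangle$, where $(e_j)$ is an orthonormal basis and $c>0$. Average over independent standard Gaussian $g_j$, and let $l\to\infty$. This gives
$$Ee^{cMN_T}\le E\exp\Big(\frac cM\sum_{i,j}\Gamma(\xi_i,\xi_j)\Big)\le(eT)^{Cc}\,E\exp\Big(\frac cM\sum_{i\ne j}\Gamma(\xi_i,\xi_j)\Big).\tag{9}$$

*The off-diagonal sum.* For a uniformly random subset $I\subset\{1,\dots,M\}$, we have $\sum_{i\neq j}=4E_I\sum_{i\in I,\,j\notin I}$. By Jensen's inequality it suffices to bound, for each fixed $I$,
$$E\exp\Big(4c\sum_{i\in I}G(\xi_i)\Big),\qquad G(y)=\frac1M\sum_{j\notin I}\Gamma(y,\xi_j).$$

Condition on $(\xi_j)_{j\notin I}$. Then $\int G\,d\Phi=0$, and $\int e^{|G|/2}d\Phi\le C$ by (8) and convexity. Write $|G|_4$ for the norm in $L^4(\Phi)$. For $c\le1/16$, the inequality $e^u\le1+u+u^2e^{|u|}$ and Cauchy–Schwarz give
$$\int e^{4cG}d\Phi\le1+Cc^2|G|_4^2.$$
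The expectation to be bounded is therefore at most $E\exp(Cc^2M|G|_4^2)$.

By (8) and independence, $E|G|_4^4\le C/M^2$. Changing one $\xi_j$ changes $|G|_4$ by at most $C/M$. McDiarmid's inequality gives $P(\sqrt M|G|_4>C+u)\le e^{-u^2/C}$.

So for a small absolute $c$, the right side of (9) is at most $CT$. Markov's inequality completes the proof. ∎

**Proof of (b).** Write $Z=R^{1/2}g$ with $g$ standard Gaussian. The function $|Z|/\sqrt n$ is $\sqrt\lambda$-Lipschitz in $g$, has mean at most 1, and dominates $S$. Hence $S\le1+\sqrt{2\lambda x}$ with probability at least $1-e^{-x}$.

If $\lambda x>1/2$, both (a) and (b) follow on this event from (4) and the boundedness of $\psi$. Otherwise $S\le2$ on this event, and (7) applies. Taking $T=1/\lambda$ in (7) and Lemma 7 proves (b).

**Proof of (a).** Take $T=1/v$ in (7). We claim that $N_T\le C(v+\lambda x)$ with probability at least $1-Ce^{-x}$. If $x\ge\frac12\log T$, this follows from Lemma 7.

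If $x<\frac12\log T$, use $N_T\le Cm_1^2+2\int|\Delta_2|^2\omega_T$. The variable $m_1$ is centred Gaussian with variance at most $\lambda$. By (6),
$$P\Big(\int|\Delta_2|^2\omega_T>v\Big)\le Cv\log(e/v)\le C\sqrt v\le Ce^{-x}.$$
This proves the claim.

It remains to bound the centred variable $\bar\psi$. Its Hessian in $g$ is $n^{-1}R^{1/2}\operatorname{diag}(\psi''(Z_i))R^{1/2}$, so $|\nabla\bar\psi|$ is $C\lambda$-Lipschitz. Since $\psi'$ is odd, $|E\psi'(Z_i)\psi'(Z_j)|\le C|\rho_{ij}|$. Therefore
$$E|\nabla\bar\psi|^2=n^{-2}\sum_{i,j}\rho_{ij}E\psi'(Z_i)\psi'(Z_j)\le Cv^2 .$$
Gaussian concentration and (T2) give
$$\|\bar\psi\|_p\le C(v\sqrt p+\lambda p),\qquad p\ge2.\tag{10}$$
Markov's inequality with $p=2x$ proves (a). ∎

## 5. Proofs of Theorem 1(c) and Corollary 2

By (3), the coefficient of $H_{2j}$ in $\psi$, for $j\geq1$, is
$$\frac{2(-1)^j}{(2j)!}J(t^{2j}\varphi^2)=-\frac{2U^{(2j)}(r_0)}{(2j)!\,r_0U'(r_0)}.$$
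All other coefficients vanish. Since $U'(r)=\pi^{-1/2}e^{-r^2/4}$, this proves (2), with $\alpha=J(t^4\varphi^2)/12$.

Put $s=S^2-1=m_2-m_1^2$. Direct expansion gives
$$K=m_4-4m_1m_3-3m_2^2+12m_1^2m_2-6m_1^4=m_4+d,\qquad d=3m_2^2-4m_1m_3-6s^2.$$
By Jensen's inequality, $b_q\le w^{q/2}$ for $q\le4$. Hypercontractivity then gives
$$\|m_q\|_p\le C_pw^{q/4}\quad(q\le4),\qquad\|s\|_p\le C_pv\le C_pw^{1/2},\qquad\|d\|_2\le Cw.\tag{11}$$
Using $b_1\le v$ and $b_3\le v^2$, we also have
$$E|d|\le C\big(b_2+\sqrt{b_1b_3}\big)\le Cv^{3/2}.\tag{12}$$

**Proof of (c).** Write $\varphi_n=\varphi P+\Delta_4$, where $P=1+itm_1-t^2m_2/2-it^3m_3/6$. Then
$$|P|^2=1-st^2+\tfrac12s^2t^4+\tfrac1{12}d\,t^4+\tfrac1{36}m_3^2t^6 .$$
On $\Omega_0=\{|s|\le1/2\}$, apply Lemma 6 with
$$\sigma=S,\qquad T=w^{-2},\qquad f=\tfrac1{12}d\,t^4\varphi^2+2\varphi\operatorname{Re}\Delta_4 .$$
Here $J(f)=\alpha d+\bar\psi_4=\alpha K+\bar\psi_6$. By (6) and (11), $E\|f\|_1^2\le Cw^2$.

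Since $\varphi(St)^2=\varphi^2e^{-st^2}$,
$$\Xi=\varphi^2\big(1-st^2+\tfrac12s^2t^4-e^{-st^2}\big)+\tfrac1{36}m_3^2t^6\varphi^2+2\varphi\operatorname{Re}[(P-1)^*\Delta_4]+|\Delta_4|^2.$$
On $\Omega_0$, the first term is at most $|s|^3t^6e^{-t^2/2}$ in absolute value. By (6) and (11), the four terms contribute to $E\,1_{\Omega_0}\int|\Xi|\omega_T$ at most
$$Cw^{3/2},\qquad Cw^{3/2},\qquad Cw^{5/4},\qquad Cw^2\log(e/w).$$
Also $1/n\le w^2$, $|S-1|\le|s|$ and $E(|s|\,\|f\|_1)\le Cw^{3/2}$. Multiplying the inequality of Lemma 6 by $S^2=1+s$ therefore gives
$$E\,1_{\Omega_0}|Q^2-S^2-2J(f)|\le Cw^{5/4}.$$

Finally, $P(\Omega_0^c)\le Cw^4$ by (11), and $\|Q^2-S^2-2J(f)\|_2\le C$ by (4). So $\Omega_0^c$ contributes at most $Cw^2$. ∎

**Proof of Corollary 2.** By (c) and (12), $(Q^2-S^2-2\bar\psi_4)/v\to0$ in $L^1$. This variable is bounded in $L^4$, by (a), (10) and hypercontractivity. Hence it tends to 0 in $L^2$. Since $s$ and $\bar\psi_4$ are orthogonal,
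$$E(Q^2-1)^2=Es^2+4E\bar\psi_4^2+o(v^2),\qquad 24\alpha^2w^2\le E\bar\psi_4^2\le Cw^2.$$

Next, $\|m_1^2\|_2=\sqrt3\,|Es|\le\sqrt3\,\|s\|_2$. Thus $\sqrt2\,v=\|m_2\|_2\le(1+\sqrt3)\|s\|_2$, and so $Es^2\asymp v^2$. It follows that $E(Q^2-1)^2\asymp v^2$, and that the ratio tends to 1 exactly when $w/v\to0$.

In the stationary case, $nb_q=\sum_{|k|<n}(1-|k|/n)|\rho(k)|^q$. When $\rho(k)\to0$, this shows that $b_4/b_2\to0$ exactly when $\sum\rho^2=\infty$. ∎

## 6. Proofs of Theorems 3 and 4

A superscript $\pm$ marks quantities computed from $Z^\pm=Y^\pm/\sigma_\pm$. Unmarked quantities refer to $Z=X/\sqrt{\gamma(0)}$.

**Proof of Theorem 3.** We have $Y^\pm=A_\pm X$ with $\|A_\pm\|_{\rm op}\le2$. So the operator and Frobenius norms of the covariance of $Y^\pm$ are at most four times those of $X$. Since $n-h\ge n/2$,
$$\sigma_\pm^2\lambda^\pm\le8\gamma(0)\lambda,\qquad\sigma_\pm^2v^\pm\le8\gamma(0)v,\qquad\log(1/\lambda^\pm)\le\log n\le x.$$
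Apply (a) and (b) to $Z^\pm$, multiply by $\sigma_\pm^2/4$, and take a union bound over $h$. ∎

**Proof of Theorem 4.** Fix $h$. The covariance matrix of $Y^\pm$ is a signed sum of four submatrices of that of $X$, so $b_q^\pm=O(b_q)$. Also
$$\hat\gamma(h)=\tfrac14\{S^2(Y^+)-S^2(Y^-)\}+O_P(1/n).$$
Hence (c) gives
$$\mathcal D_n(h)=\tfrac12\sum_\pm\pm\,\sigma_\pm^2\big(\alpha d^\pm+\bar\psi_4^\pm\big)+O_P(w^{5/4})=O_P(w).\tag{13}$$
This proves the second assertion of (i), since $w=o(v)$ in that case.

*Summable cases.* If $\rho\in\ell^p$ and $q<p$, Hölder's inequality applied to the tail of $\rho$ gives $b_q=o(n^{-q/p})$.

For $p=2$, (c) and (12) yield
$$Q^2(Z^\pm)-1=2\bar\psi^\pm-(m_1^\pm)^2+O_P(v^{5/4})=2\bar\psi^\pm+o_P(n^{-1/2}).$$
For $p=4$, the first bound in (12) gives $d^\pm=o_P(n^{-1/2})$, and $w=O(n^{-1/2})$ in (13).

Now apply (T3) to the vectors $(X_i,\dots,X_{i+H})$, with $H$ the largest lag, and use the Cramér–Wold device. This proves (i) and (ii).

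*Regular variation.* Put $\theta_+=(2/(1+\rho(h)))^{1/2}$ and $\theta_-=0$. Because $\rho(k+h)/\rho(k)\to1$, as $|k|\to\infty$ we have
$$EZ_0^\pm Z_k=(\theta_\pm+o(1))\rho(k),\qquad EZ_0^\pm Z_k^\pm=(\theta_\pm^2+o(1))\rho(k).$$
The sequence $H_q(Z_i^\pm)-\theta_\pm^qH_q(Z_i)$ therefore has autocovariance $o(|\rho(k)|^q)$. Whenever $\sum|\rho|^q=\infty$, it follows that
$$m_q^\pm=\theta_\pm^qm_q+o_P(b_q^{1/2}).\tag{14}$$

Under the hypotheses of (iii), (13) and (14) give
$$\mathcal E_n(h)=\tfrac14(\sigma_+^2s^+-\sigma_-^2s^-)+o_P(v)=\gamma(0)(m_2-m_1^2)+o_P(v).$$
Under those of (iv), $\bar\psi_6^\pm=O_P(b_6^{1/2})=o_P(w)$, and (14) gives $K^\pm=\theta_\pm^4K+o_P(w)$. Hence
$$\mathcal D_n(h)=\tfrac12\alpha\sigma_+^2\theta_+^4K+o_P(w)=\tau_hK+o_P(w).$$

Let $q=2$ for (iii) and $q=4$ for (iv). If $qD<1$, then $b_q\asymp\rho(n)^q$, and (T4) gives the stated limits.

If $qD=1$, Karamata's theorem gives
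$$b_q\sim2\ell_q(n)/n,\qquad \rho(n)^q=o(b_q),\qquad b_j=O(\rho(n)^j)\quad(j<q).$$
So only $m_q$ contributes. Since $Em_q^2=q!\,b_q$, (T4) again gives the stated limits.

*The variable $\mathcal K$ is not constant.* By the product formula, its component in the fourth chaos has symmetric kernel proportional to
$$F(x)=\int_{[0,1]^4}\prod_{j=1}^4(u_j-x_j)_+^{-(1+D)/2}\,\nu(du).$$
Here $\nu$ is a linear combination of symmetrised products of uniform measures on diagonals. Only the term $\zeta_4$ charges $\{u_1=\dots=u_4\}$, so $\nu\ne0$.

For $y\in(0,\infty)^4$, the integral $\int e^{\langle y,x\rangle}F(x)\,dx$ equals a positive function of $y$ times $\int e^{\langle y,u\rangle}\nu(du)$. The latter does not vanish identically. Thus $F\neq0$. ∎

## 7. Proof of Theorem 5

Rescale so that $\sum a_k^2=1$. This leaves $\eta$ unchanged. Constants may now depend on the process.

Let $\chi_k=Ee^{ita_k\varepsilon_0}$ and $\varphi_A=\prod_{k\notin A}\chi_k$, so that $\varphi=\varphi_\emptyset$. Since infinitely many $a_k$ are nonzero, $\varphi$ decays faster than any power, and $U$ is smooth. For the same reason there is $j_0$ such that
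$$\prod_{k<j_0,\ k\notin A}|\chi_k|\le C(1+t)^{-6}\qquad\text{whenever }|A|\le2.\tag{15}$$

A centred $L^2$ function $F$ of $(\varepsilon_{-k})_{k\ge0}$ has an orthogonal Hoeffding decomposition $F=\sum_AF_A$ over finite nonempty $A\subset\mathbb N_0$. Put
$$c_F(j)=\sum_A\|F_A\|_2\|F_{A+j}\|_2,\qquad j\geq0.$$
By orthogonality, $c_F(j)$ bounds the covariance of $F$ with its shift by $j$. So the mean $\bar F$ of $n$ consecutive shifts satisfies
$$E|\bar F|^2\le\frac2n\sum_{j=0}^{n-1}c_F(j).\tag{16}$$

**Step 1: a bound uniform in $t$.** With $W_i$ defined as in (T5), let
$$F^t=e^{itX_0}-\varphi(t)(1+itX_0-t^2W_0).$$
Put $\beta_k=e^{ita_k\varepsilon_{-k}}-\chi_k$ and $s_k=\|\beta_k\|_2$. The Hoeffding components of $e^{itX_0}$ are $\varphi_A\prod_{k\in A}\beta_k$. We have
$$s_k^2=1-|\chi_k|^2\le t^2a_k^2,\qquad\|\beta_k-it\chi_ka_k\varepsilon_{-k}\|_2\le Ct^2a_k^2,$$
where the second bound uses the fourth moment. Together with (15), these give
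$$\|F^t_{\{k\}}\|_2\le Ca_k^2,\qquad\|F^t_{\{k,l\}}\|_2\le C|a_ka_l|(|a_k|+|a_l|).$$

For $|A|\ge3$,
$$\|F^t_A\|_2\|F^t_{A+j}\|_2=\prod_{k<j}|\chi_k|\prod_{k\notin A}|\chi_k\chi_{k+j}|\prod_{k\in A}s_ks_{k+j}.$$
To sum over such $A$, choose three of its elements first. Then sum over the remaining elements using $|\chi_k\chi_{k+j}|+s_ks_{k+j}\le1$. The total is at most $(t^2\varrho(j))^3\prod_{k<j}|\chi_k|$, which is at most $C\varrho(j)^3$ for $j\ge j_0$.

For $j<j_0$, use $c_{F^t}(j)\le\|F^t\|_2^2\le C$. Altogether,
$$\sup_tc_{F^t}(j)\le C\Big(1_{j<j_0}+\sum_ka_k^2a_{k+j}^2+\varrho(j)^2\sup_{l\ge j}|a_l|+\varrho(j)^3\Big).\tag{17}$$
The first two terms are summable in $j$, and the last two are $o(\varrho(j)^2)$. Also $c_{W_0}(j)\le\varrho(j)^2$ and $c_{X_0}(j)=\varrho(j)$.

**Step 2: expansion of $Q$.** Let $\Delta_2=\Delta-it\varphi\bar X=\bar F^t-t^2\varphi\bar W$. By (16) and (17),
$$\sup_t\|\Delta_2(t)\|_2\le C\tilde v,\qquad E\bar X^2\le2\tilde v.$$
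Note that $1/n\le\tilde v^2\to0$. Expanding $X_i^2$ and bounding the diagonal terms by Minkowski's inequality gives
$$S^2-1=2\bar W-\bar X^2+O_P(n^{-1/2}).\tag{18}$$
In particular, $P(S\le2)\to1$.

Apply Lemma 6 with $\sigma=1$, $T=\tilde v^{-2}$ and
$$f=2\operatorname{Re}(\varphi^*\Delta)+t^2|\varphi|^2\bar X^2.$$
Since $\operatorname{Re}(\varphi^*\Delta)=\operatorname{Re}(\varphi^*\Delta_2)$, we have $\|f\|_1=O_P(\tilde v)$. Moreover $|\Xi|\le2t|\varphi\bar X\Delta_2|+|\Delta_2|^2$. With $\kappa=-J(t^2|\varphi|^2)=\eta/(2Q_*^2)$, we obtain
$$Q^2/Q_*^2-1=2\bar\psi-2\kappa\bar X^2+O_P(\tilde v^{3/2})=O_P(\tilde v).\tag{19}$$
By (3),
$$\psi(X_0)=2\kappa W_0+J\big(2\operatorname{Re}(\varphi^*F^t)\big).\tag{20}$$

**Step 3: proof of (ii).** If $\sum\varrho^2=\infty$, then $n^{-1/2}=o(\tilde v)$. By (16) and (17), $\sup_t\|\bar F^t\|_2=o(\tilde v)$. So (20) gives $\bar\psi=2\kappa\bar W+o_P(\tilde v)$. Comparing (18) and (19) proves (ii).

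**Step 4: proof of (i).** If $\sum\varrho^2<\infty$, then $E\bar X^2=o(n^{-1/2})$, by the Hölder argument of Section 6. By (19), it suffices to prove the central limit theorem for $\bar\psi$.

Define a norm by
$$\|F\|_\star^2=\sum_{A\ni0}\Big(\sum_{j\ge0}\|F_{A+j}\|_2\Big)^2=c_F(0)+2\sum_{j\ge1}c_F(j).$$
By (17), (20) and Minkowski's inequality, $\|\psi(X_0)\|_\star<\infty$.

Suppose $\|F\|_\star<\infty$. The truncations $\sum_{A\subset[0,m]}F_A$ converge to $F$ in this norm, by dominated convergence. Their shifts are $m$-dependent, so they satisfy the central limit theorem. By (16), the approximation of $\sqrt n\,\bar F$ in $L^2$ is uniform in $n$. Hence $F$ satisfies the central limit theorem, with variance the sum of its autocovariances. This proves (i).

**Step 5: proof of (iii).** Up to a time shift, $Y^\pm$ is a linear process with coefficients $a_{k-h}\pm a_k$, where $a_k=0$ for $k<0$. Apart from the omitted case of $Y^-$ with $h=0$, infinitely many of these coefficients are nonzero. Indeed, for $h\ge1$ the sequence $|a_k|$ would otherwise be eventually periodic, hence eventually zero. Also
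$$\varrho_\pm(j)\le2\varrho(j)+\varrho(j+h)+\varrho(|j-h|).$$

If $\sum\varrho^2<\infty$, Step 4 applies to any linear combination of the two influence functions. This gives the Gaussian limit.

In the regularly varying case, $\varrho(j)\sim\gamma(j)$ is regularly varying with index $-D$, and $\tilde v\asymp\gamma(n)$. The coefficients of $Y^-$ are $o(a_k)$, so $\varrho_-(j)=o(\varrho(j))$. By (19), $Y^-$ contributes $o_P(\gamma(n))$.

The coefficients of $Y^+$ are asymptotic to $2a_k$. So (ii), (18) and (T5) give
$$\frac{Q^2(Y^+)-Q_{*+}^2}{4\gamma(n)}\Rightarrow\eta_+(\zeta_2-\zeta_1^2).\qquad∎$$

## References

1. C. Lévy-Leduc, H. Boistard, E. Moulines, M. S. Taqqu, V. A. Reisen. Robust estimation of the scale and of the autocovariance function of Gaussian short- and long-range dependent processes. *J. Time Ser. Anal.* 32 (2011); arXiv:0912.4686.
2. The same authors. Asymptotic properties of U-processes under long-range dependence. *Ann. Statist.* 39 (2011).
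3. P. Rousseeuw, C. Croux. Alternatives to the median absolute deviation. *JASA* 88 (1993).
4. Y. Ma, M. Genton. Highly robust estimation of the autocovariance function. *J. Time Ser. Anal.* 21 (2000).
5. M. Wendler. U-processes, U-quantile processes and generalized linear statistics of dependent data. arXiv:1009.5337.
6. O. Kouamo, C. Lévy-Leduc, E. Moulines. Central limit theorem for the robust log-regression wavelet estimation of the memory parameter in the Gaussian semi-parametric context. arXiv:1011.4370.
7. T. Hsing, W. B. Wu. On weighted U-statistics for stationary processes. *Ann. Probab.* 32 (2004).
8. E. Beutner, H. Zähle. Continuous mapping approach to the asymptotics of U- and V-statistics. arXiv:1203.1112.
9. W.-K. Chen, N. Dafnis, G. Paouris. Improved Hölder and reverse Hölder inequalities for Gaussian random vectors. *Adv. Math.* 280 (2015).
10. M. Arcones. Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. *Ann. Probab.* 22 (1994).
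11. P. Breuer, P. Major. Central limit theorems for non-linear functionals of Gaussian fields. *J. Multivariate Anal.* 13 (1983).
12. S. Bai, M. S. Taqqu. Multivariate limit theorems in the context of long-range dependence. *J. Time Ser. Anal.* 34 (2013).
13. S. Bai, M. S. Taqqu. Multivariate limits of multilinear polynomial-form processes with long memory. *Statist. Probab. Lett.* 83 (2013).
14. J. Hosking. Asymptotic distributions of the sample mean, autocovariances, and autocorrelations of long-memory time series. *J. Econometrics* 73 (1996).
15. J. Beran, S. Ghosh. Slowly decaying correlations, testing normality, nuisance parameters. *JASA* 86 (1991).
16. R. Adamczak, P. Wolff. Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. *Probab. Theory Related Fields* 162 (2015).
17. P. S. Zhai, M. Cheng, W. B. Wu. Valid and efficient split conformal regression for time series. arXiv:2609.33866.
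18. H. Liu, Y. Xiong, F. Xu. Limit theorems for functionals of long memory linear processes with infinite variance. arXiv:2304.02528.
19. Y. Shen, F. Han, D. Witten. Exponential inequalities for dependent V-statistics via random Fourier features. *Electron. J. Probab.* 25 (2020).
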